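\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gh}{\widehat G}
\newcommand{\LG}{{}^LG}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fg}{\widehat{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Open orbits and the elliptic part of the cohomology of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

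\begin{document}
\maketitle

This note gives a short proof of the theorem of V.~Lafforgue and X.~Zhu \cite[Proposition 1.2]{LZ} describing the cuspidal cohomology of stacks of shtukas above an elliptic parameter $\sigma$. The idea is that the rigidity of $\sigma$ can be read off from the character of its adjoint representation, which the excursion operators determine. So every parameter with the same excursion eigenvalues is rigid too, whether or not it is semisimple. All the relevant conjugation orbits are then open, and this forces there to be only one.

Section~\ref{intro} contains the statement, and Section~\ref{earlier} compares the argument with earlier ones. The proof occupies Sections~\ref{rigid} to~\ref{elliptic}.

\section{Introduction}\label{intro}

The setting is that of \cite{LZ}. Let $F$ be the function field of a smooth projective geometrically connected curve $X$ over $\mathbb F_q$, and put $\Gamma=\Gal(\overline F/F)$. Let $G$ be a connected reductive group over $F$, with a parahoric model over $X$ as in \cite[\S12]{VL}. Fix a level $N$ and a lattice $\Xi\subset Z_G(F)\backslash Z_G(\mathbb A)$. All coefficients are extended to $k=\overline{\mathbb Q}_\ell$, and $\mathbb T$ is the Hecke algebra of level $K_N$. We write
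\[
\LG=\Gh\rtimes\Gal(\widetilde F/F),\qquad Z=(Z_{\Gh})^{\Gal(\widetilde F/F)},
\]
where $\Gal(\widetilde F/F)$ is the finite group through which $\Gamma$ acts on the root datum. The symbol $\Rep$ denotes finite-dimensional algebraic representations.

Call a finite-dimensional representation of $\Gamma$ \emph{lisse} if it is defined over a finite extension of $\mathbb Q_\ell$, continuous, and unramified at almost all places. Call a representation \emph{ind-lisse} if it is a union of lisse subrepresentations. This property passes to direct sums and subquotients.

Throughout, $H$ denotes the cuspidal (Hecke-finite) cohomology of the stacks of shtukas modulo $\Xi$, written $H^{\mathrm{cusp}}$ in \cite{LZ}. Its construction gives the following structure. The leg $0$ stays at a geometric point, where $G$ is split, so it needs only a representation of $\Gh$.

\begin{thm}[{\cite[\S\S8, 9, 12]{VL}, in the notation of \cite[\S5]{LZ}}]\label{shtukas}
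For every finite set $I$ there is a $k$-linear functor $W\mapsto H_{\{0\}\cup I,W}$ from $\Rep(\Gh\times(\LG)^I)$ to graded vector spaces with commuting actions of $\mathbb T$ and $\Gamma^I$. These functors have the following properties.
\begin{itemize}
\item[(H1)] A map $\zeta:\{0\}\cup I\to\{0\}\cup J$ fixing $0$ induces a $\mathbb T$-linear coalescence isomorphism $H_{\{0\}\cup I,W}\simeq H_{\{0\}\cup J,W^\zeta}$, where $W^\zeta$ is the restriction of $W$ along $(g_j)\mapsto(g_{\zeta(i)})$. It is natural in $W$ and compatible with composition. The action of $(\gamma_j)\in\Gamma^J$ corresponds to that of $(\gamma_{\zeta(i)})\in\Gamma^I$, with $\gamma_0=1$.
\item[(H2)] The action of each factor of $\Gamma^I$ is ind-lisse.
\item[(H3)] For $N\subset N'$, the data at level $N$ are obtained from those at level $N'$ by taking invariants under the finite group $K_N/K_{N'}$.
\end{itemize}
\end{thm}

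For $W\in\Rep((\LG)^I)$ put $H_{I,W}=H_{\{0\}\cup I,\mathbf 1\boxtimes W}$. Merging all legs with $0$ identifies this space with $H_{\{0\},W}$, where $\Gh$ acts diagonally on $W$.

Let $V\in\Rep((\LG)^J)$, let $x\in V$ and $\xi\in V^*$ be invariant under the diagonal $\Gh$, and let $(\gamma_j)\in\Gamma^J$. For $A\in\Rep(\Gh)$, these data define the \emph{excursion operator}
\begin{equation}\label{exc}
\Phi:\ H_{\{0\},A}\xrightarrow{\ x\ }H_{\{0\},A\otimes V}
\xrightarrow{(\gamma_j)}H_{\{0\},A\otimes V}\xrightarrow{\ \xi\ }H_{\{0\},A},
\end{equation}
where the middle arrow uses $H_{\{0\},A\otimes V}\simeq H_{\{0\}\cup J,A\boxtimes V}$. Its \emph{symbol} is the function $\phi(\tau)=\langle\xi,(\tau(\gamma_j))_j\,x\rangle$ of a homomorphism $\tau:\Gamma\to\LG$.

A \emph{parameter} is a homomorphism $\sigma:\Gamma\to\LG(k)$ over $\Gal(\widetilde F/F)$ which is lisse in every representation of $\LG$, whose image has reductive Zariski closure, and whose image in $\Gh^{\mathrm{ab}}\rtimes\Gal(\widetilde F/F)$ is finite. These are conditions (C1)--(C5) of \cite{LZ}. The generalized eigenspace $(H_{I,W})_\sigma$ consists of the vectors killed by some power of $\Phi-\phi(\sigma)$, for each excursion operator $\Phi$ with symbol $\phi$.

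Let $S_\sigma$ be the centralizer of $\sigma$ in $\Gh$. The parameter is \emph{elliptic} when $\mathfrak S_\sigma=S_\sigma/Z$ is finite. Write $W_{\sigma^I}$ for $W$ with $\Gamma^I$ acting through $\sigma^I$. The result to be proved is the following.

\begin{prop}\label{main}
Let $\sigma$ be an elliptic parameter. There are a graded $k$-vector space $\fA_\sigma$, with commuting actions of $\mathbb T$ and $\mathfrak S_\sigma$, and $\mathbb T\times\Gamma^I$-equivariant isomorphisms
\begin{equation}\label{formula}
(H_{I,W})_\sigma\simeq(\fA_\sigma\otimes W_{\sigma^I})^{S_\sigma}
\end{equation}
for all $I$ and $W\in\Rep((\LG)^I)$. They are natural in $W$ and compatible with coalescence and with change of level. If the spaces $H_{I,W}$ are finite-dimensional, so is $\fA_\sigma$.
\end{prop}

\begin{rem}
The spaces $H_{I,W}$ are finite-dimensional for split $G$ by Xue's theorem \cite{X1}, and \cite{LZ} assumes this for general $G$. So Proposition~\ref{main} contains \cite[Proposition 1.2]{LZ} in full. Here finiteness is used only for the last sentence, so \eqref{formula} holds for non-split groups without that assumption.
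\end{rem}

\section{Relation with earlier proofs}\label{earlier}

The proof in \cite{LZ} starts from an equivariant module over the space of parameters, proposed by Drinfeld \cite[Remark 8.5]{ICM}. Lafforgue and Zhu choose finitely many elements generating a Zariski dense subgroup of the image of $\sigma$. They apply Richardson's closed orbit theorem to this tuple, complete along its orbit, and restrict the module to a Luna slice. Xue's theorem then gives an Artinian algebra, which they show to be local and to which they apply a non-deformability lemma.

Later work treats the question through moduli stacks of continuous parameters. Zhu \cite{Zhu} constructs such a stack and puts Drinfeld's sheaf on it. In the unramified semisimple case, \cite[\S24]{AGKRRV} shows that an irreducible parameter is a connected component of the stack of arithmetic local systems. The ring of functions on that stack is determined in \cite{GLR}.

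The proof below needs none of these steps and no such stack. From invariant theory it uses only the exactness of $\Gh$-invariants. The arithmetic inputs are those of \cite{LZ}: the formalism of \cite{VL}, L.~Lafforgue's purity theorem, and Weil~II.

Several ideas are borrowed. Section~\ref{drinfeld} is Drinfeld's construction \cite[\S6]{LZ}, presented through Yoneda's lemma; its local finiteness is noted in \cite[Lemma 6.2]{LZ}. The use of weights to prove rigidity comes from \cite[Proposition 5.12]{BHKT} and \cite[Lemma 4.1]{LZ}. That the vanishing of $H^1$ makes an orbit open is due to Weil \cite{Weil}, and applying such a tangent space argument to all orbits at once is a classical device, as in \cite{Ri}. The contribution of this note is the proof of Proposition~\ref{orbit}, which adjoins the orbit of $\sigma$ to the support of the module and uses traces to get rigidity at every point of the union.

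\section{Rigidity depends only on the character}\label{rigid}

From now on $\sigma$ is elliptic. Put $\fg=\Lie\Gh$ and $\fz=\Lie Z$, so that $\fg^{\sigma(\Gamma)}=\Lie S_\sigma=\fz$. Let $\Lambda$ be the group of characters $\chi:\LG\to\mathbb G_m$ trivial on $\Gal(\widetilde F/F)$, and put
\[
\fh=\bigcap_{\chi\in\Lambda}\ker(d\chi)\subset\fg .
\]
This is a representation of $\LG$, and $\fh\cap\fz=0$. Indeed, for $0\neq x\in\fz$ some character $\psi$ of $\Gh$ has $d\psi(x)\ne0$. The product of the Galois conjugates of $\psi$ extends to an element $\chi\in\Lambda$ with $d\chi(x)\neq0$.

Let $\Gamma'=\Gal(\overline F/F\overline{\mathbb F}_q)$. We use two published theorems.
\begin{itemize}
\item An irreducible lisse representation of $\Gamma$ whose determinant has finite order is pure of weight $0$ \cite[Th\'eor\`eme VII.6]{LL}.
\item A pure lisse representation of $\Gamma$ is semisimple as a representation of $\Gamma'$ \cite[Th\'eor\`eme 3.4.1(iii)]{De}.
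\end{itemize}

\begin{lem}\label{split}
Let $0\to Q\to E\to k\to0$ be an exact sequence of lisse representations of $\Gamma$, with trivial action on $k$. If $Q$ has the same character as $\fh_\sigma$, the sequence splits.
\end{lem}

\begin{proof}
Let $D$ be the Zariski closure of $\sigma(\Gamma)$ and $\mathfrak d$ its Lie algebra. Since $D$ is reductive, $\fh_\sigma$ is semisimple. By the Brauer--Nesbitt theorem, its simple summands $Q_i$ are the composition factors of $Q$. None is trivial, because $\fh\cap\fz=0$. Hence $Q^\Gamma=0$.

The linear form $x\mapsto\tr(x\,|\,Q_i)$ on $\mathfrak d$ is $D$-invariant. It vanishes on $\mathfrak d^D$, since $\mathfrak d^D\subset\fz$ is central in $\fg$. As $D$ is reductive, the form is zero, so $\det Q_i$ has finite order. Therefore each $Q_i$ is pure of weight $0$, and so is $E$.

It follows that $E$ is semisimple under $\Gamma'$, and that
\[
0\to Q^{\Gamma'}\to E^{\Gamma'}\to k\to0
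\]
is exact. Since $Q^\Gamma=0$, the Frobenius generator of $\Gamma/\Gamma'$ does not have the eigenvalue $1$ on $Q^{\Gamma'}$. It therefore fixes a vector of $E^{\Gamma'}$ lying over $1\in k$.
\end{proof}

\section{The centre and the cohomology of stacks of shtukas}\label{centre}

We need two standard facts, also used in \cite{LZ}. The second is vacuous when $G$ is semisimple.

\begin{lem}\label{central}
\leavevmode
\begin{enumerate}
\item[(i)] If $A\in\Rep(\Gh)$ is irreducible and $Z$ acts non-trivially on it, then $H_{\{0\},A}=0$.
\item[(ii)] There is $m\ge1$ such that $\gamma^m$ acts trivially on $H_{\{0,1\},A\boxtimes\chi}$ for all $\gamma\in\Gamma$, $A\in\Rep(\Gh)$ and $\chi\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A $G$-bundle has a degree in $\pi_1(G)_\Gamma=X^*(Z)$. Frobenius pull-back preserves the degree, while a modification bounded by $A$ shifts it by the character of $Z$ on $A$. So the stack of shtukas is empty.

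(ii) By (H1), $\gamma$ acts on $H_{\{0,1\},A\boxtimes\chi}=H_{\{0\},A\otimes\chi}$ as the excursion operator attached to $\chi\boxtimes\chi^{-1}$ and $(\gamma,1)$. If $\gamma$ is a Frobenius element at an unramified place $v$, this is the Hecke operator at $v$ corresponding to $\chi$ under the Satake isomorphism (\cite[Proposition 6.2 and \S12.3]{VL}; see also \cite[\S3.7]{X2}).

Now $\chi$ is a central cocharacter of $G$ defined over $F$, and this Hecke operator is translation by $\chi(\varpi_v)^{\pm1}$, where $\varpi_v$ is a uniformizer. Central translations act through the finite group $Z_G(F)\backslash Z_G(\mathbb A)/(K_N\cap Z_G(\mathbb A))\,\Xi$. Let $m$ be its order. The assertion then holds for these Frobenius elements, hence for all $\gamma$ by (H2) and Chebotarev's theorem.
\end{proof}

\section{Drinfeld's module}\label{drinfeld}

Let $\Spec\cR$ be the closed subscheme of $\prod_{\gamma\in\Gamma}\LG$ classifying all homomorphisms of abstract groups $\Gamma\to\LG$. Let $\beta:\Gamma\to\LG(\cR)$ be the universal one. Conjugation gives an algebraic action of $\Gh$ on $\cR$. An \emph{equivariant module} is an $\cR$-module with a compatible algebraic action of $\Gh$.

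For any $\cR$-module $M$ and $W\in\Rep((\LG)^I)$, the group $\Gamma^I$ acts on $M\otimes W$ through $\beta^I$. Call $M$ \emph{admissible} if
\begin{itemize}
\item[(a)] $M\otimes V$ is ind-lisse for every $V\in\Rep(\LG)$;
\item[(b)] for each $\chi\in\Lambda$ there is $m\geq1$ such that $\chi(\beta(\gamma))^m$ acts as the identity on $M$ for all $\gamma$.
\end{itemize}
Admissibility passes to finite direct sums and subquotients. Let $M_\sigma$ be the submodule of elements killed by some power of $\phi-\phi(\sigma)$, for each $\phi\in\cR^{\Gh}$. If $M$ is equivariant, so is $M_\sigma$.

Now take
\[
M=\bigoplus_{A}H_{\{0\},A}\otimes A^*,
\]
where $A$ runs over the irreducible representations of $\Gh$, and $\Gh$ acts on the factors $A^*$. Since $\Rep(\Gh)$ is semisimple, $H_{\{0\},A}=(M\otimes A)^{\Gh}$ naturally in $A\in\Rep(\Gh)$. Merging all legs with $0$ thus gives natural $\mathbb T$-linear identifications
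\begin{equation}\label{sections}
H_{I,W}=(M\otimes W)^{\Gh},
\end{equation}
under which the coalescence isomorphisms become identity maps.

\begin{lem}\label{module}
The space $M$ is canonically an admissible equivariant module, and $\cR$ respects its grading and commutes with $\mathbb T$. The identification \eqref{sections} is $\Gamma^I$-equivariant and restricts to $(H_{I,W})_\sigma=(M_\sigma\otimes W)^{\Gh}$.
\end{lem}

\begin{proof}
The group $\Gamma^I$ acts on $H_{\{0\}\cup I,A\boxtimes W}=(M\otimes W\otimes A)^{\Gh}$ naturally in $A$. By semisimplicity and Yoneda's lemma, this comes from a unique action $b_W$ of $\Gamma^I$ on $M\otimes W$ commuting with $\Gh$. By uniqueness, $b_W$ is natural in $W$, graded and $\mathbb T$-linear, and (H1) has two consequences for $V_i\in\Rep(\LG)$.
\begin{enumerate}
\item If $W=\boxtimes_iV_i$, the $i$-th copy of $\Gamma$ acts on $M\otimes W$ by $b_{V_i}$, tensored with the identity of the other $V_j$. (Merge every leg other than $i$ with $0$.)
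\item We have $b_{V_1\otimes V_2}(\gamma)=b_{V_1\boxtimes V_2}(\gamma,\gamma)$. (Merge the legs $1$ and $2$.)
\end{enumerate}

View $b_V(\gamma)$ as a matrix with entries in $\End(M)$. Since $(\gamma_1,1)$ and $(1,\gamma_2)$ commute, (1) shows that the entries of $b_{V_1}(\gamma_1)$ commute with those of $b_{V_2}(\gamma_2)$. So all these entries generate a commutative $k$-algebra $C\subset\End(M)$. By (1) and (2),
\[
b_{V_1\otimes V_2}(\gamma)=b_{V_1}(\gamma)\otimes_C b_{V_2}(\gamma).
\]
In particular the invertible element $b_{\mathbf 1}(\gamma)$ is idempotent, hence equal to $1$. By Tannaka duality, the family $(b_V(\gamma))_V$ is an element of $\LG(C)$. It is multiplicative in $\gamma$, so we get a homomorphism $\cR\to C$.

This makes $M$ an $\cR$-module. It is equivariant because $b_V(\gamma)$ commutes with the diagonal action of $\Gh$. Every $W$ is a direct sum of external tensor products, so by (1) the action $b_W$ is the action through $\beta^I$. This proves that \eqref{sections} is $\Gamma^I$-equivariant. As a representation of $\Gamma$,
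\[
M\otimes V=\bigoplus_A H_{\{0,1\},A\boxtimes V}\otimes A^*,
\]
so (a) follows from (H2), and (b) from Lemma~\ref{central}(ii).

The operator \eqref{exc} is now multiplication by its symbol $\phi\in\cR^{\Gh}$. It remains to see that every $\phi\in\cR^{\Gh}$ is a symbol. By exactness of invariants, $\phi(\tau)=f(\tau(\gamma_1),\dots,\tau(\gamma_n))$ for some $\gamma_i\in\Gamma$ and some function $f$ on $(\LG)^n$ invariant under conjugation by $\Gh$. The function
\[
x(g_1,\dots,g_{n+1})=f(g_{n+1}^{-1}g_1,\dots,g_{n+1}^{-1}g_n)
\]
is invariant under left and right translation by the diagonal $\Gh$. Let $V$ be the span of its right translates under $(\LG)^{n+1}$, and let $\xi$ be evaluation at $1$. Then $\phi$ is the symbol attached to $V$, $x$, $\xi$ and $(\gamma_1,\dots,\gamma_n,1)$.
\end{proof}

\section{The elliptic case}\label{elliptic}

Proposition~\ref{main} will follow from a statement in which shtukas no longer appear.

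\begin{prop}\label{orbit}
The orbit map of the elliptic parameter $\sigma$ identifies $\Gh/S_\sigma$ with a closed subscheme of $\Spec\cR$. The ideal of this subscheme kills every admissible equivariant module $M'$ such that $M'=M'_\sigma$.
\end{prop}

\begin{proof}
The map $g\mapsto g\sigma g^{-1}$ makes $\cO(\Gh)$, with its left translation action, an equivariant module on which each $\phi\in\cR^{\Gh}$ acts by $\phi(\sigma)$. View $\cO(\Gh)\otimes V$ as the space of regular maps $u:\Gh\to V$. The substitution $u(g)\mapsto g^{-1}u(g)$ identifies it, as a representation of $\Gamma$, with a direct sum of copies of $V_\sigma$. Also $\chi\circ\sigma$ has finite order for $\chi\in\Lambda$. So $\cO(\Gh)$ is admissible.

Let $P$ be a finite-dimensional $\Gh$-stable subspace of $M'\oplus\cO(\Gh)$ containing $(0,1)$. Put
\[
R=\cR/\Ann(P),\qquad Y=\Spec R .
\]
Then $Y$ is a $\Gh$-stable closed subscheme of $\Spec\cR$, and it contains $\sigma$ because $(0,1)\in P$. Every element of $M'$ lies in some such $P$. It therefore suffices to prove that $Y$ is the orbit of $\sigma$, with its reduced structure.

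\smallskip
\emph{Step 1: $Y$ is of finite type.}
A basis of $P$ embeds the $\cR$-module $R$ in a finite power of $M'\oplus\cO(\Gh)$, so $R$ is admissible. Fix a faithful $V\in\Rep(\LG)$. By (a), the $\Gamma$-translates of $1\otimes V$ span a finite-dimensional subspace of $R\otimes V$. So the matrix entries of all the $\beta(\gamma)$ on $V$ span a finite-dimensional subspace of $R$. These entries generate the algebra $R$.

\smallskip
\emph{Step 2: invariant functions are constant on $Y(k)$.}
An element of $R^{\Gh}$ lifts to some $\phi\in\cR^{\Gh}$. A power of $\phi-\phi(\sigma)$ kills $P$, and so is zero in $R$.

\smallskip
\emph{Step 3: every orbit is an open subscheme of $Y$.}
Let $\tau\in Y(k)$, with orbit $O_\tau$. A non-zero tangent vector to $Y$ at $\tau$ is a surjection from $R$ to the dual numbers $k[\epsilon]$. It corresponds to a homomorphism
\[
\widetilde\tau(\gamma)=(1+\epsilon c(\gamma))\,\tau(\gamma),
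\]
where $c:\Gamma\to\fg_\tau$ is a cocycle. As a quotient of $R$, the module $k[\epsilon]$ is admissible.

By (b), for each $\chi\in\Lambda$ there is $m\geq 1$ with $\chi(\widetilde\tau(\gamma))^m=1$. Hence $d\chi(c(\gamma))=0$, and $c$ takes values in $\fh$. By (a) for the faithful $V$, the maps $\tau$ and $c$ are defined over a finite extension of $\mathbb Q_\ell$, are continuous, and factor through the fundamental group of a dense open subset of $X$. So the formula
\[
\gamma\cdot(x,t)=\bigl(\Ad\tau(\gamma)\,x+t\,c(\gamma),\ t\bigr)
\]
makes $\fh\oplus k$ a lisse extension of $k$ by $\fh_\tau$.

For each $\gamma$, the function $\tr(\beta(\gamma)\,|\,\fh)$ is invariant. By Step~2, $\fh_\tau$ therefore has the same character as $\fh_\sigma$, and Lemma~\ref{split} gives a fixed vector $(x,1)$. This means that $c(\gamma)=x-\Ad\tau(\gamma)\,x$, that is, $\widetilde\tau=(1+\epsilon x)\,\tau\,(1+\epsilon x)^{-1}$.

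We have shown that $T_\tau Y=T_\tau O_\tau$. The orbit is smooth and locally closed, so $\dim_\tau Y\geq\dim O_\tau=\dim T_\tau Y$. Thus $Y$ is smooth at $\tau$, of dimension $\dim O_\tau$, and coincides with $O_\tau$ near $\tau$.

\smallskip
By Step~3, $Y$ is the disjoint union of its orbits as a scheme. The characteristic function of $O_\sigma$ is therefore an element of $R^{\Gh}$, and it is constant by Step~2. Hence $Y=O_\sigma\simeq\Gh/S_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Let $M$ be the module of Lemma~\ref{module}, let $\mathfrak m\subset\cR$ be the maximal ideal of $\sigma$, and put
\[
\fA_\sigma=M_\sigma/\mathfrak mM_\sigma .
\]
This graded space has commuting actions of $\mathbb T$ and $S_\sigma$. By Lemma~\ref{central}(i), $Z$ acts trivially on $M$, so $S_\sigma$ acts through $\mathfrak S_\sigma$.

By Proposition~\ref{orbit}, $M_\sigma\otimes W$ is the space of sections of an equivariant quasi-coherent sheaf on $\Gh/S_\sigma$. Its fibre at the base point is $\fA_\sigma\otimes W$. By descent along $\Gh\to\Gh/S_\sigma$, such a sheaf is the homogeneous bundle associated with its fibre, so evaluation identifies its invariant sections with the $S_\sigma$-invariants of the fibre. In other words, reduction modulo $\mathfrak m$ is an isomorphism
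\[
(H_{I,W})_\sigma=(M_\sigma\otimes W)^{\Gh}\xrightarrow{\ \sim\ }(\fA_\sigma\otimes W_{\sigma^I})^{S_\sigma}.
\]
It is $\mathbb T$-linear and natural in $W$. It is $\Gamma^I$-equivariant because $\beta$ reduces to $\sigma$ modulo $\mathfrak m$. It respects coalescence, which is the identity on both sides. It respects change of level by (H3), since the whole construction is functorial in the data of Theorem~\ref{shtukas} and commutes with taking invariants under a finite group.

Finally, the group $S_\sigma$ is reductive and $\cO(\LG)\to\cO(S_\sigma)$ is surjective. So some $V\in\Rep(\LG)$ contains, on restriction to $S_\sigma$, every irreducible representation of the finite group $\mathfrak S_\sigma$. By \eqref{formula}, each of these has multiplicity at most $\dim H_{\{1\},V}$ in $\fA_\sigma$. Thus $\fA_\sigma$ is finite-dimensional whenever $H_{\{1\},V}$ is.
\end{proof}

\begin{thebibliography}{99}

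\bibitem{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~Thorne, \emph{$\widehat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. 223 (2019), 1--111.

\bibitem{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{GLR} D.~Gaitsgory, K.~Lin and W.~Reeves, \emph{On the excursion algebra}, arXiv:2602.11343.

\bibitem{LL} L.~Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. 147 (2002), 1--241.

\bibitem{VL} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018), 719--891.

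\bibitem{ICM} V.~Lafforgue, \emph{Shtukas for reductive groups and Langlands correspondence for function fields}, Proc. ICM 2018, vol.~1, 635--668; arXiv:1803.03791.

\bibitem{LZ} V.~Lafforgue and X.~Zhu, \emph{D\'ecomposition au-dessus des param\`etres de Langlands elliptiques}, arXiv:1811.07976.

\bibitem{Ri} R.~W.~Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem{Weil} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\bibitem{X1} C.~Xue, \emph{Cuspidal cohomology of stacks of shtukas}, Compos. Math. 156 (2020), 1079--1151.

\bibitem{X2} C.~Xue, \emph{Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), article~6.

\bibitem{Zhu} X.~Zhu, \emph{Coherent sheaves on the stack of Langlands parameters}, arXiv:2008.02998.

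\end{thebibliography}

\end{document}
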